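\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\hq}{/\!\!/}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\mero}{\dashrightarrow}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{subclaim}{Subclaim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

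\begin{document}

\title{Rosenlicht quotients of meromorphically separable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a complex semisimple group act holomorphically on an irreducible complex space. We show that Rosenlicht's Theorem holds for all its algebraic subgroups if and only if meromorphic functions separate generic points of the space. No convexity, compactness or K\"ahler assumption is made. For reductive groups we identify the one further obstruction, which is topological and vanishes on holomorphically separable spaces. This extends a theorem of Greb and Miebach on Stein spaces. In the Stein case we also complete the quotient to a complex space whose function field is exactly the field of invariant meromorphic functions.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Rosenlicht \cite{Ro}, an algebraic action of a linear algebraic group $H$ on a variety $X$ has a geometric quotient on a dense Zariski-open set, and the function field of this quotient is $\C(X)^H$. For holomorphic actions this can fail, even when $H=\C^*$ and $X$ is an abelian surface.

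Positive results are known in two situations. Fujiki \cite{Fu} and Lieberman \cite{Li} treated meromorphic actions on compact K\"ahler spaces and on spaces of class $\mathscr{C}$. Greb and Miebach \cite{GM} treated algebraic subgroups of a complex-reductive group acting on a Stein space. For general non-compact spaces, Barlet \cite{Ba} characterised the existence of a meromorphic quotient by properties of the orbit relation, and Gilligan, Miebach and Oeljeklaus \cite{GMO} proved that Hamiltonian actions have analytic orbit closures.

If invariant meromorphic functions are to separate generic orbits for every algebraic subgroup, including the trivial one, then meromorphic functions have to separate generic points (Definition~\ref{def:sep}). We prove that for semisimple groups this necessary condition is sufficient. In the statement, $X^*$ denotes the regular part of the normalisation of $X$.

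\begin{mainthm}
Let $H$ be an algebraic subgroup of a complex-reductive Lie group $G$, and let $X$ be an $H$-irreducible holomorphic $G$-space whose meromorphic functions separate generic points. Assume one of the following:
\begin{enumerate}
\item[(i)] $G^0$ is semisimple,
\item[(ii)] $H^1(X^*,\R)=0$,
\item[(iii)] each irreducible component of $X$ carries $\dim X$ analytically independent holomorphic functions.
\end{enumerate}
Then there are an $H$-invariant dense Zariski-open subset $\Omega$ of $X$, contained in $X_\reg$, and a holomorphic map $p\colon\Omega\to Q$ onto a domain $Q$ in a Stein manifold such that, with $d=\dim Q$,
\begin{enumerate}
\item $p$ is a geometric quotient for the $H$-action,
\item $p$ is universal with respect to invariant analytic subsets,
\item $p$ is a submersion and a topological fibre bundle,
\item there is an injective holomorphic immersion $q\colon Q\to\C^{2d+1}$ such that the components of $q\circ p$ are meromorphic on $X$; in particular, $p$ is weakly meromorphic on $X$,
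\item $p^*\colon\MM(Q)\to\MM(\Omega)^H$ is an isomorphism, and
\item the orbits in $\Omega$ are separated by $2d+1$ elements of $\MM(X)^H$ that are holomorphic on $\Omega$.
\end{enumerate}
If $X$ is Stein, then $Q$ can be chosen to be Stein, and to be dense and Zariski-open in a complex space $Z$ such that
\begin{enumerate}
\item[(7)] $p$ extends to a meromorphic map $X\mero Z$ in the sense of Remmert, the projection of its graph to $Z$ is open and surjective, and
\item[(8)] $p^*\colon\MM(Z)\to\MM(X)^H$ is an isomorphism.
\end{enumerate}
\end{mainthm}

We call a map $p\colon\Omega\to Q$ as above with properties (1)--(6) a \emph{Rosenlicht quotient}. Every holomorphically separable space satisfies the hypotheses, by way of (iii). So the Main Theorem contains that of \cite{GM}, see Remark~\ref{rem:reducible}. For Stein spaces, (7) and (8) go beyond \cite{GM}, where the quotient map is only weakly meromorphic and $\MM(X)^H$ is only embedded into $\MM(Q)$.

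Conditions (i)--(iii) are special cases of a condition that is also necessary, once products with representations are included. A \emph{covariant} of an $H$-space $X$ is an equivariant meromorphic map $X\mero\PP(V)$, where $V$ is an $H$-module. A cohomology class of degree two has \emph{no flux} if it vanishes on every torus obtained by moving a loop in the space along a loop in the group.

\begin{thm}\label{thm:criterion}
Let $H$ be any linear algebraic group and $X$ an $H$-irreducible holomorphic $H$-space. The following are equivalent.
\begin{enumerate}
\item[(a)] The covariants of $X$ separate generic points.
\item[(b)] For every $H$-module $W$, the $H$-space $X\times W$ has a Rosenlicht quotient.
\end{enumerate}
If $H$ is reductive, they are also equivalent to the following.
\begin{enumerate}
\item[(c)] Meromorphic functions separate generic points of $X$, and each connected component $M$ of $X^*$ has a meromorphic map $f\colon M\mero\PP_N$ of generic rank $\dim M$ such that $c_1(f^*\OO(1))$ has no flux.
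\end{enumerate}
\end{thm}

As in \cite{GM}, we pull Rosenlicht's quotient back along an equivariant map to an algebraic variety. The main difficulty is to find such a map, because meromorphic functions cannot be integrated over a maximal compact subgroup $K$. We average the line bundle $f^*\OO(1)$ instead. The averaged bundle carries a $K$-action and a singular metric of semipositive curvature. Both bundle and metric extend to the envelope of holomorphy of a Zariski-open set, where $L^2$-estimates produce sections. A second use of $L^2$-estimates, on the quotient, gives the $2d+1$ invariants. Averaging over $K$ is familiar from the study of homogeneous spaces, see \cite{BO,GMO}, and the flux condition is modelled on the obstruction to the existence of a moment map. For (7) and (8) we compactify $X$ over $X\hq G$ and then parametrise orbit closures, following Fujiki and Lieberman.

Section~2 collects the tools. Sections~3 and~4 contain applications and examples. Covariants are constructed in Section~5, the quotient in Section~6, and the separating invariants in Section~7. Stein spaces are treated in Section~8.

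\section{Preliminaries: Notions and Tools}

Complex spaces are reduced and have countable topology. Algebraic groups are linear, and their modules are rational and finite-dimensional. Meromorphic maps are meant in the sense of Remmert. By Levi's extension theorem we have $\MM(X)=\MM(X^*)$, so $X$ and $X^*$ have the same meromorphic maps to projective spaces. Holomorphic actions lift to $X^*$.

\subsection{Geometric quotients}

An $H$-space is \emph{$H$-irreducible} if $H$ permutes its irreducible components transitively. A holomorphic surjection $p\colon\Omega\to Q$ is a \emph{geometric quotient} if its fibres are the orbits, $Q$ has the quotient topology, and $\OO_Q=(p_*\OO_\Omega)^H$. It is \emph{universal with respect to invariant analytic subsets} if for each such subset $A$ the image $p(A)$ is analytic and $A\to p(A)$ is a geometric quotient. The algebraic input is the following.

\begin{lemma}\label{lem:alg}
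An $H$-irreducible algebraic $H$-variety $P$ contains a smooth invariant dense Zariski-open set $P_0$ with a geometric quotient $\rho\colon P_0\to B$ such that $B$ is smooth and affine, $\rho$ is a submersion, and both $\rho$ and
\[
\mu\colon H\times P_0\to P_0\times_BP_0,\qquad \mu(h,v)=(hv,v),
\]
are topological fibre bundles.
\end{lemma}

\begin{proof}
Start with Rosenlicht's quotient and shrink $B$, using generic smoothness. Every morphism of complex varieties is a topological fibre bundle over a dense Zariski-open subset of the target \cite[Cor.~5.1]{Ve}. This settles $\rho$. The map $\mu$ is equivariant for $H\times H$, which acts on the source by $(h_1,h_2)(h,v)=(h_1hh_2^{-1},h_2v)$. So the open set for $\mu$ may be taken invariant. As $H\times H$ is transitive on the fibres of $P_0\times_BP_0\to B$, this set is the preimage of a dense Zariski-open subset of $B$.
\end{proof}

\subsection{Separation of generic points}

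\begin{defi}\label{def:sep}
A family $\mathcal F$ of meromorphic maps on $X$ \emph{separates generic points} if, outside some meagre subset of $X$, countably many members of $\mathcal F$ are holomorphic and jointly injective.
\end{defi}

By the Lindel\"of property, this holds if any two points of some dense open set are separated by a member of $\mathcal F$ that is holomorphic at both.

\begin{lemma}\label{lem:sep}
Suppose that $\mathcal F$ separates generic points of $X$.
\begin{enumerate}
\item A biholomorphic map $\tau$ between open subsets of $X_\reg$ with $f\circ\tau=f$ for all $f\in\mathcal F$ is the identity.
\item If $X$ is irreducible, some finite tuple of members of $\mathcal F$ has generic rank $\dim X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X'$ be the complement of the meagre set. Then $\tau$ is the identity on $X'\cap\tau^{-1}(X')$, which is dense in its domain. For (2), take a tuple of maximal generic rank. Near a generic point it is a coordinate projection followed by an embedding. By maximality every $f\in\mathcal F$ is independent of the fibre coordinates. If there were any such coordinates, a small translation in them would contradict (1).
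\end{proof}

A finite tuple of covariants is again a covariant, by the Segre embedding.

\begin{lemma}\label{lem:components}
Let $X$ be $H$-irreducible. If the $H^0$-covariants of each irreducible component separate its generic points, then the $H$-covariants separate generic points of $X$.
\end{lemma}

\begin{proof}
Given $H^0$-covariants $X_i\mero\PP(V_i)$ of the components, we obtain an $H^0$-covariant $\psi\colon X\mero\PP(V)$, $V=\bigoplus V_i$, which maps different components to disjoint subspaces. Let $h_1=e,h_2,\dots,h_k$ represent the cosets $H^0h$. Then $x\mapsto\psi(h_1x)\otimes\dots\otimes\psi(h_kx)$ is an $H$-covariant for the tensor-induced representation on $V^{\otimes k}$. It determines $\psi$ outside a nowhere dense analytic set.
\end{proof}

\subsection{Flux}

A meromorphic map $f\colon M\mero\PP_N$ from a manifold is locally given by a \emph{reduced representation}, that is, a holomorphic map to $\C^{N+1}$ whose zero set has codimension at least two. Two of these differ by a unit. The units define the line bundle $L_f=f^*\OO(1)$, and reduced representations on an open set correspond to holomorphic trivialisations of $L_f$ there.

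Let $\alpha\colon G\times M\to M$ be a holomorphic action of a connected group on a connected manifold. A class $c\in H^2(M,\Z)$ has no flux precisely when
\[
\langle\alpha^*c,[\gamma]\times[\beta]\rangle=0\quad\text{for all loops $\gamma$ in $G$ and $\beta$ in $M$.}
\]

\begin{lemma}\label{lem:flux}
\begin{enumerate}
\item If $G$ is semisimple or $H^1(M,\R)=0$, no class has flux.
\item If $f$ is a covariant, then $c_1(L_f)$ has no flux.
\item Let $G$ be the product of a torus $T$ and a simply connected semisimple group. If $c$ has no flux, then $\alpha^*c=\pr_M^*c$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), either $[\gamma]$ or $[\beta]$ is a torsion class. In (2), if $\theta$ is a reduced representation of $f$, then $(g,x)\mapsto g\theta(x)$ is one of $f\circ\alpha$. Hence $\alpha^*L_f\cong\pr_M^*L_f$, and $\pr_M^*c_1(L_f)$ vanishes on $[\gamma]\times[\beta]$.

In (3), the class $\alpha^*c-\pr_M^*c$ vanishes on $\{e\}\times M$. The semisimple factor is $2$-connected, so by the K\"unneth formula this class lies in $(H^1(T,\Z)\otimes H^1(M,\Z))\oplus H^2(T,\Z)$. The first component is zero by assumption. The second is detected by the tori $(s,t)\mapsto(\gamma(s)\gamma'(t),x)$, and it vanishes by the assumption applied to $\beta(t)=\gamma'(t)x$.
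\end{proof}

\subsection{Envelopes of holomorphy}

A Riemann domain over a manifold is a connected complex manifold with a locally biholomorphic map to it. A Riemann domain $M$ over $\C^n$ has an envelope of holomorphy $\iota\colon M\to S$. Here $S$ is a Stein Riemann domain, $\iota$ is a map over $\C^n$, and $\iota^*\colon\OO(S)\to\OO(M)$ is an isomorphism of Fr\'echet spaces, see \cite{JP}. The map $\iota$ need not be injective.

\begin{lemma}\label{lem:envelope}
\begin{enumerate}
\item If $T$ is a connected Stein manifold, possibly a point, every meromorphic function on $T\times M$ is the pull-back of one on $T\times S$.
\item The map $\iota^*\colon H^1(S,\Z)\to H^1(M,\Z)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
By a theorem of Kajiwara and Sakai \cite{KS}, a meromorphic function on a Riemann domain over a Stein manifold is a quotient of two holomorphic functions. This applies to $T\times M$. Holomorphic functions on $T\times M$ are holomorphic maps $T\to\OO(M)\cong\OO(S)$, which gives (1). Since $S$ is Stein, $H^1(S,\Z)=\OO^*(S)/\exp\OO(S)$. If a unit on $S$ has a logarithm on $M$, this logarithm extends to $S$. This gives (2).
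\end{proof}

\subsection{$L^2$-estimates}

We use the following case of \cite[Th\'eor\`eme~5.1]{De}. Let $S$ be a Stein manifold of dimension $n$, and let $E$ be a line bundle with a singular hermitian metric whose local weights $\psi$ are plurisubharmonic. Let $v$ be a smooth $\bar\partial$-closed $E$-valued $(n,1)$-form with compact support. Suppose that near this support $\psi$ is strictly plurisubharmonic and $e^{-\psi}$ is integrable. Then $v=\bar\partial u$ for some $u$ with $\int_S|u|^2e^{-\psi}<\infty$.

We write $\omega_S$ for the canonical bundle.

\begin{lemma}\label{lem:L2}
Let $a\neq b$ be points of a connected Stein manifold $S$ of dimension $n$.
\begin{enumerate}
\item Let $E$ have a singular metric with plurisubharmonic weights $\varphi$ that are finite and strictly plurisubharmonic near $a$ and $b$. For all large $m$ there is a holomorphic section $s$ of $\omega_S\otimes E^m$ with $s(a)\ne0$, $s(b)=0$ and $\int_S|s|^2e^{-m\varphi}<\infty$.
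\item Let $q\colon S\to\C^n$ be locally biholomorphic with $q(a)=q(b)$, and let $dV$ be the pull-back of Lebesgue measure. There is $h\in\OO(S)$ with $h(a)\ne0$, $h(b)=0$ and
\begin{equation}\label{eq:L2}
\int_S|h|^2(1+|q|^2)^{-n-1}\,dV<\infty .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a function $\lambda\le0$, supported close to $\{a,b\}$ and smooth outside $\{a,b\}$, which equals $2n\log|z|$ in centred coordinates near each of the two points. For large $m$, the weight $\psi=m\varphi+\lambda$ is plurisubharmonic, and strictly so near $a$. Fix such an $m$. As $\varphi(a)$ is finite, $e^{-m\varphi}$ is integrable near $a$ \cite[Thm.~4.4.5]{Ho}. Take a smooth section $s_0$ with sufficiently small support around $a$, holomorphic and non-zero near $a$, and solve $\bar\partial u=\bar\partial s_0$. The solution is holomorphic near $a$ and $b$. It vanishes at both points because $e^{-\psi}$ is not integrable there. Put $s=s_0-u$.

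(2) Argue in the same way with the trivial bundle and $\psi=2n\log|q-q(a)|+\log(1+|q|^2)$, and write $s=h\,dq_1\wedge\dots\wedge dq_n$.
\end{proof}

\section{Applications}

The Main Theorem applies, for instance, to reductive groups acting on holomorphically separable spaces or on proper modifications of these. It also applies to arbitrary holomorphic actions of semisimple groups on algebraic varieties. We note two consequences.

\begin{cor}
Under the hypotheses of the Main Theorem, the maximal number of analytically independent elements of $\MM(X)^H$ equals the generic codimension of the $H$-orbits. In particular, $H$ has an open orbit if and only if $\MM(X)^H=\C$.
\end{cor}

\begin{proof}
By (1) and (3)--(5), both numbers equal $d$.
\end{proof}

\begin{cor}
Under the same hypotheses, $G_x$ is an algebraic subgroup of $G$ for all $x$ in a dense Zariski-open set.
\end{cor}

\begin{proof}
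Condition (c) of Theorem~\ref{thm:criterion} holds for $G$, see Section~\ref{subs:completion}. Hence there is a $G$-covariant $\phi$ of generic rank $\dim X$. Where $\phi$ is an immersion, $G_x$ is an open subgroup of the algebraic group $G_{\phi(x)}$.
\end{proof}

For homogeneous spaces this is due to Akhiezer \cite{Ak} in case (i), and to Barth and Otte \cite{BaO} in the holomorphically separable case.

\begin{rem}\label{rem:reducible}
If $X$ is not $H$-irreducible, apply the Main Theorem to each $H$-irreducible component, with the reductive group $G^0H$ in place of $G$. Each $\Omega$ may be chosen to avoid the other components; in the Stein case see Proposition~\ref{prop:Stein}. For a Stein $G$-space, the disjoint union of the quotients then has all properties listed in the Main Theorem of \cite{GM}.
\end{rem}

\section{Examples}

For groups with a central torus, some condition on the flux is needed.

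\begin{ex}
Let $\C^*$ act diagonally on the projective surface $(\C^*/2^\Z)\times(\C^*/3^\Z)$. As $\log2/\log3$ is irrational, the orbit closures are real $3$-tori. So no invariant open set has a Hausdorff quotient, and invariant meromorphic functions are constant.
\end{ex}

The factor $W$ cannot be omitted from Theorem~\ref{thm:criterion}(b).

\begin{ex}
The elliptic curve $\C^*/2^\Z$ is homogeneous under $\C^*$, so a point is a Rosenlicht quotient. All covariants are constant, since $2^\Z$ is Zariski-dense in $\C^*$.
\end{ex}

Finally, the last part of the Main Theorem does not hold in the generality of the first.

\begin{ex}
Let $X$ be the toric threefold whose infinite fan consists of the faces of the cone spanned by $e_1,e_2$ and of the rays through $(1,k,1)$, $k\ge1$. It is the union of $\C^2\times\C^*$, with coordinates $(x,y,t)$, and of charts $\C\times(\C^*)^2$, with coordinates $(x,y/x^k,t/x)$. Let $D_k$ be the divisor $\{x=0\}$ in the $k$-th chart. The functions $x,y,t$ are holomorphic on $X$ and separate generic points. So the $\C^*$-action on $t$ has a Rosenlicht quotient.

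Suppose that $p\colon X\mero Z$ satisfies (7) and (8). Then $Z$ is a surface. By openness the fibres of the graph over $Z$ are curves, so $p$ is non-constant on each $D_k$. Replace $Z$ by its normalisation. The limit values of $p$ at $(0,0,1)$ form a compact analytic set $C$. We have $C\ne Z$, because the function induced by $x$ vanishes on $C$ wherever it is holomorphic. Since $p(x,y,t)=p(x,y,1)$ and $x=y=0$ on $D_k$, the divisor $D_k$ dominates an irreducible curve $C_k\subset C$. The invariant $y/x^k$ is non-constant on $C_k$, and it is $0$ or $\infty$ on $C_j$ for $j\ne k$. Thus $C$ has infinitely many components, a contradiction.
\end{ex}

We do not know whether, for non-Stein $X$, (8) can always be achieved by a meromorphic map that is not required to be open.

\section{An equivariant separation theorem}

The following is the main step towards Theorem~\ref{thm:criterion}.

\begin{prop}\label{prop:covariants}
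Let a connected complex-reductive group $G$ act holomorphically on a connected $n$-dimensional manifold $M$ whose meromorphic functions separate generic points. Let $f\colon M\mero\PP_N$ have generic rank $n$, and suppose that $c_1(L_f)$ has no flux. Then the covariants of $M$ separate the points of a dense Zariski-open set.
\end{prop}

We replace $G$ by a finite covering which is the product of a torus and a simply connected semisimple group, and return to the original group at the end. Then $\Lambda=H^1(G,\Z)$ is the character group of $G$. Let $K$ be a maximal compact subgroup, with normalised Haar measure $dk$.

\subsection{Averaging a family of meromorphic maps}\label{subs:average}

Let $T$ be a connected complex manifold and $F\colon G\times T\mero\PP_N$ a meromorphic map. No action on $T$ is involved here. Suppose that $L_F$ is topologically trivial on $G\times\{x\}$ for one, and hence every, $x\in T$. The homotopy classes of continuous trivialisations of $L_F|_{G\times\{x\}}$, for $x\in T$, form a principal $\Lambda$-bundle $\mathcal C_F\to T$. We call a section of this covering a \emph{framing}, and we assume that one is given.

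A \emph{lift over $U\subset T$} is a reduced representation $\Theta\colon G\times U\to\C^{N+1}$ of $F$ which induces the framing. Lifts exist over every ball $U$. Indeed, $L_F$ is topologically trivial on the Stein manifold $G\times U$, hence holomorphically trivial, and the homotopy class can be corrected by a character. Two lifts differ by a unit $u\in\OO^*(G\times U)$ such that each $u(\cdot,x)$ has a logarithm. For such a unit put
\[
\Nm(u)(x)=\exp\int_K\log u(k,x)\,dk .
\]
This is independent of the branch of the logarithm. It is a holomorphic unit on $U$, and it is multiplicative in $u$.

We define a holomorphic line bundle $E_F$ on $T$ as follows. A local section $s$ assigns to each lift $\Theta$ over an open subset of its domain a holomorphic function $s_\Theta$, compatibly with restriction, such that $s_{u\Theta}=\Nm(u)s_\Theta$. The functions
\[
\varphi_\Theta(x)=\int_K\log\|\Theta(k,x)\|^2\,dk
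\]
satisfy $\varphi_{u\Theta}=\varphi_\Theta+\log|\Nm(u)|^2$. So $|s_\Theta|^2e^{-\varphi_\Theta}$ defines a singular metric on $E_F$. The bundle and its metric are compatible with restriction to open subsets of $T$.

\begin{lemma}\label{lem:positive}
The weights $\varphi_\Theta$ are plurisubharmonic. If $F$ is holomorphic at $(e,x)$ and $F(e,\cdot)$ is an immersion at $x$, then they are finite and strictly plurisubharmonic near $x$.
\end{lemma}

\begin{proof}
If $\Theta(\cdot,x)\not\equiv0$, then $\|\Theta(\cdot,x)\|^2$ is a non-zero real-analytic function on the connected group $K$, so its logarithm is integrable. Hence $\varphi_\Theta$ is finite at all such points. It is an average of plurisubharmonic functions with a locally uniform upper bound, so it is plurisubharmonic. Under the additional assumption $\Theta(e,x)\ne0$, and there are a neighbourhood $K_0\times U_0$ of $(e,x)$ and $\varepsilon>0$ such that $\log\|\Theta(k,z)\|^2-\varepsilon|z|^2$ is plurisubharmonic on $U_0$ for all $k\in K_0$. Since $K_0$ has positive measure, the claim follows.
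\end{proof}

\subsection{Proof of Proposition~\ref{prop:covariants}}

\emph{Step 1: a line bundle with $K$-action.}
Put $F(g,x)=f(gx)$. By Lemma~\ref{lem:flux}(3), the bundle $L_F=\alpha^*L_f$ is topologically isomorphic to $\pr_M^*L_f$. An isomorphism determines a framing, and we set $E=E_F$.

For $k\in K$ the map $(g,x)\mapsto(gk^{-1},kx)$ preserves $F$. Thus $K$ acts continuously on $\mathcal C_F$. Being connected, it preserves each connected component of $\mathcal C_F$, and in particular the framing. So if $\Theta$ is a lift over $U$, then $\Theta^k(g,x)=\Theta(gk^{-1},kx)$ is a lift over $k^{-1}U$. We have $(\Theta^k)^{k'}=\Theta^{kk'}$, and invariance of Haar measure gives $\Nm(u^k)(x)=\Nm(u)(kx)$. Therefore
\[
(k\cdot s)_\Theta(kx)=s_{\Theta^k}(x)
\]
lifts the $K$-action to an action on $E$ by holomorphic bundle automorphisms. In the frames given by lifts $\Theta$ and $\Theta'$ it is multiplication by $\Nm(\Theta^k/\Theta')(x)$, which is continuous in $(k,x)$. Hence $K$ acts continuously on each Fr\'echet space $H^0(M,\omega_M\otimes E^m)$.

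\smallskip
\emph{Step 2: extension to a Stein manifold.}
We may write $f=[1:f_1:\dots:f_N]$ with $f_1,\dots,f_n$ analytically independent. Let $M^\circ$ be the dense Zariski-open set on which all $f_j$ are holomorphic and $(f_1,\dots,f_n)$ is locally biholomorphic. It is a Riemann domain over $\C^n$. Let $\iota\colon M^\circ\to S$ be its envelope of holomorphy. If $\iota(a)=\iota(b)$, there is a local biholomorphism $\tau$ with $\tau(a)=b$ and $\iota\circ\tau=\iota$. It preserves all meromorphic functions by Lemma~\ref{lem:envelope}(1), so $a=b$ by Lemma~\ref{lem:sep}(1). We therefore regard $M^\circ$ as an open subset of $S$.

By Lemma~\ref{lem:envelope}(1), the functions $f_j(gx)$ extend meromorphically from $G\times M^\circ$ to $G\times S$. They define a meromorphic map $\wh F\colon G\times S\mero\PP_N$. The principal $\Lambda$-bundle $\mathcal C_{\wh F}$ is trivial over $M^\circ$, hence over $S$ by Lemma~\ref{lem:envelope}(2). As $M^\circ$ is connected, our framing over $M^\circ$ extends to $S$. Consequently, the bundle $E_{\wh F}$ on $S$ agrees with $E$ over $M^\circ$, and so do the metrics.

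\smallskip
\emph{Step 3: sections.}
Let $a\ne b$ be points of $M^\circ$. By Lemmas~\ref{lem:positive} and~\ref{lem:L2}(1), for all large $m$ there is a square-integrable holomorphic section of $\omega_S\otimes E_{\wh F}^m$ which vanishes at $b$ but not at $a$. Restrict it to $M^\circ$. The weights of $E$ are locally bounded above on all of $M$. Hence the coefficient of the section in a local frame of $\omega_M\otimes E^m$ is square-integrable near any point of $M\setminus M^\circ$. Square-integrable holomorphic functions extend across analytic sets, so the section extends to $M$. Exchanging $a$ and $b$, we see that $H^0(M,\omega_M\otimes E^m)$ surjects onto the sum of the fibres at $a$ and $b$.

The $K$-finite vectors are dense, by the Peter--Weyl theorem. So some finite-dimensional $K$-submodule $V$ still surjects onto this sum. The associated map $\psi\colon M\mero\PP(V^*)$ is $K$-equivariant, is holomorphic at $a$ and $b$, and separates them. The representation extends to $G$. The meromorphic maps $\psi(gx)$ and $g\psi(x)$ on $G\times M$ agree for $g\in K$, hence everywhere.

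Finally, the kernel of the covering of the original group lies in $K$ and acts trivially on $M$. It therefore acts on $E$ through a character. If $m$ is divisible by the order of the kernel, then $V$ is a module for the original group. \qed

\section{Constructing the quotient}\label{sec:quotient}

In this section and the next, $H$ is any algebraic group and $X$ is an $H$-irreducible holomorphic $H$-space of dimension $n$.

Let $\phi$ be a covariant of generic rank $n$. It need not be generically injective, and its image need not be analytic. Apply Lemma~\ref{lem:alg} to the Zariski closure $P$ of the image. Let $\Omega$ be the set of $x\in X_\reg$ at which $\phi$ is a holomorphic immersion with $\phi(x)\in P_0$. It is invariant, dense and Zariski-open in $X$.

\begin{prop}\label{prop:quotient}
The orbit space $Q=\Omega/H$ is a connected complex manifold, and $p\colon\Omega\to Q$ has properties (1), (2), (3) and (5) of the Main Theorem. The induced map $Q\to B$ is an immersion, and
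\[
\Psi=(p,\phi)\colon\Omega\to Q\times_BP_0
\]
is a finite unramified covering. The same holds for every non-empty invariant Zariski-open subset of $\Omega$.
\end{prop}

\begin{proof}
Let $r$ be the dimension of the orbits in $P_0$, and put $d=n-r$. For $x\in\Omega$, the injective map $d\phi_x$ sends $T_x(Hx)$ onto $\ker d\rho_{\phi(x)}$. Hence $T_x(Hx)=\ker d(\rho\circ\phi)_x$, and this space has dimension $r$. A small $d$-dimensional submanifold $\Sigma$ through $x$, transversal to the orbits, is therefore embedded into $B$ by $\rho\circ\phi$. In particular, it meets each orbit at most once. The map $H\times\Sigma\to\Omega$ is a submersion. So $H\Sigma$ is open, and the retraction $H\Sigma\to\Sigma$ along the orbits is a holomorphic submersion. Thus the transversals form a holomorphic atlas for the quotient topology on $Q$, in which $p$ is a submersion and $Q\to B$ is an immersion.

To see that $Q$ is Hausdorff we prove the following; compare the notion of a good open set in \cite{Ba}.

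\begin{subclaim}
Let $x_\nu\to x$ in $\Omega$ and $y_\nu\in Hx_\nu$, and suppose that $\phi(y_\nu)$ converges in $P_0$. Then a subsequence of $(y_\nu)$ converges to a point of $Hx$.
\end{subclaim}

Write $y_\nu=h_\nu x_\nu$. The points $(\phi(y_\nu),\phi(x_\nu))$ converge in $P_0\times_BP_0$, and the fibres of $\mu$ over them are the cosets $h_\nu H_{\phi(x_\nu)}$. Trivialise $\mu$ near the limit. The typical fibre has finitely many connected components. So, after passing to a subsequence, the fibre coordinates of all $h_\nu$ lie in the same component. Replacing them by one fixed point of that component, we obtain a convergent sequence $h'_\nu\to h$ with $h_\nu'\in h_\nu(H_{\phi(x_\nu)})^0$. The connected group $(H_{\phi(x_\nu)})^0$ fixes $x_\nu$, because the fibres of $\phi|_\Omega$ are discrete. Hence $y_\nu=h'_\nu x_\nu\to hx$, which proves the subclaim.

It follows that the orbit relation is closed in $\Omega\times\Omega$. As $p$ is open, $Q$ is Hausdorff. It is connected since $X$ is $H$-irreducible. On $H\Sigma$, invariant analytic sets, invariant holomorphic functions on them, and invariant meromorphic functions are all pull-backs of their restrictions to $\Sigma$. This proves (1), (2) and (5).

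The space $Q\times_BP_0$ is a manifold of dimension $d+r=n$, so the immersion $\Psi$ is locally biholomorphic. It is surjective by equivariance. If $\Psi(y_\nu)$ converges, a transversal provides a convergent sequence $x_\nu\in Hy_\nu$, and by the subclaim $(y_\nu)$ has a convergent subsequence. So $\Psi$ is proper, and hence a finite covering. Over a small ball $U\subset Q$, the set $p^{-1}(U)$ thus covers the product of $U$ with a fibre of $\rho$. Since $U$ is contractible, it is itself a product over $U$. This proves (3). The argument applies unchanged to smaller invariant Zariski-open sets.
\end{proof}

\section{Producing invariant meromorphic functions}

\subsection{Separating the orbits}

\begin{prop}\label{prop:Rosenlicht}
If the covariants of $X$ separate generic points, then $X$ has a Rosenlicht quotient.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sep}(2) there is a covariant $\phi$ of generic rank $n$. We use the notation of Section~\ref{sec:quotient}, and we may assume $d\geq1$. Regular functions on $B$ pull back to elements of $\MM(X)^H$ that are holomorphic on $\Omega$. As $Q\to B$ is an immersion, $d$ of them define a map $q'\colon Q\to\C^d$ of generic rank $d$. Remove the critical locus of $q'\circ p$ from $\Omega$. Since this map is meromorphic on $X$, the set $\Omega$ remains Zariski-open in $X$. Now $(Q,q')$ is a Riemann domain. Let $\iota\colon Q\to S$ be its envelope of holomorphy.

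\smallskip
\emph{Step 1: $\iota$ is injective.}
Otherwise there is a biholomorphism $\tau$ between disjoint open subsets of $Q$ with $\iota\circ\tau=\iota$. By Lemma~\ref{lem:envelope}(1) it preserves all meromorphic functions on $Q$, and in particular the map $Q\to B$. On a suitable small ball $U\subset\Omega$, the map $x\mapsto(\tau(p(x)),\phi(x))$ is thus an open embedding into $Q\times_BP_0$. Let $\tau_1,\dots,\tau_k\colon U\to\Omega$ be all its lifts under $\Psi$. For $x\in U$, the points $\tau_i(x)$ are exactly the points of the orbit $H\tau_1(x)$ at which $\phi$ takes the value $\phi(x)$.

No $\tau_i$ is the identity. By Lemma~\ref{lem:sep}(1) there are covariants $\psi_i$ with $\psi_i\circ\tau_i\not\equiv\psi_i$. Put $\phi'=(\phi,\psi_1,\dots,\psi_k)$. For $x\in U$ outside a nowhere dense set, $\phi'(x)\ne\phi'(\tau_i(x))$ for all $i$. For such $x$, the points $\phi'(x)$ and $\phi'(\tau_1(x))$ lie in different $H$-orbits. By Rosenlicht's Theorem, finitely many rational invariants separate the orbits in a dense Zariski-open subset of the Zariski closure of the image of $\phi'$. One of them pulls back to some $f\in\MM(X)^H$ with $f\circ\tau_1\not\equiv f$. But $f$ descends to $Q$ by (5), and there it is preserved by $\tau$. This is a contradiction. So $Q$ is a domain in $S$.

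\smallskip
\emph{Step 2: functions of moderate growth extend.}
Let $\mathcal H\subset\OO(S)$ be the Hilbert space defined by \eqref{eq:L2} for the Riemann domain $q'\colon S\to\C^d$. We claim that $h\circ p$ is meromorphic on $X$ for every $h\in\mathcal H$. It suffices to work near a point $x_0\in X^*$.

Put $F=q'\circ p$. Number local coordinates so that $J=\det(\partial F_i/\partial z_j)_{i,j\le d}$ is not identically zero. Choose a holomorphic function $\sigma\not\equiv0$ near $x_0$ which vanishes outside $\Omega$, such that $\sigma F$ and $\sigma/J$ are holomorphic and $|\sigma|<1$. Let $x$ be close to $x_0$, with $\varepsilon=|\sigma(x)|>0$. The positive constants $c,C,l,l'$ below do not depend on $x$.

On the ball of radius $c\varepsilon$ around $x$ we have $|\sigma|\ge\varepsilon/2$. So this ball lies in $\Omega$, and on it $F$ and its derivatives of order at most two are bounded by $C\varepsilon^{-3}$. Moreover, $|J(x)|\ge c\varepsilon$. Apply the quantitative inverse function theorem in the first $d$ variables. It yields a holomorphic right inverse $s$ of $F$ on the ball of radius $c\varepsilon^l$ around $F(x)$, with values in $\Omega$ and $s(F(x))=x$. Then $p\circ s$ is a section of $q'$ over this ball. The mean value inequality for $h\circ p\circ s$, together with \eqref{eq:L2}, gives $|h(p(x))|\le C\varepsilon^{-l'}$ for some integer $l'$. So $\sigma^{l'}\cdot(h\circ p)$ is bounded and extends holomorphically, as claimed.

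\smallskip
\emph{Step 3: choosing $d+1$ further functions.}
The set $R_0=\{(a,b)\mid q'(a)=q'(b)\}$ is analytic of dimension at most $d$ in the complement of the diagonal in $Q\times Q$. By Lemma~\ref{lem:L2}(2), for each $(a,b)\in R_0$ the condition $h(a)=h(b)$ defines a closed hyperplane in $\mathcal H$. Choose a point in each of the countably many irreducible components of $R_0$. By Baire's theorem, some $h_1\in\mathcal H$ avoids all the corresponding hyperplanes. Then $R_1=R_0\cap\{h_1(a)=h_1(b)\}$ has dimension at most $d-1$. Repeating the argument, we reach $R_{d+1}=\emptyset$. Thus $q=(q',h_1,\dots,h_{d+1})$ is an injective immersion, and $q\circ p$ is meromorphic on $X$ by Step~2. This gives (6) and the first part of (4).

Weak meromorphy in the sense of Stoll means that $p$ has at most one accumulation value at $x_0\notin\Omega$ along any smooth curve that meets $X\setminus\Omega$ only in $x_0$; see \cite[Section~2.4]{GM}. Along such a curve each component of $q\circ p$ has a limit in $\PP_1$. Since $q$ is continuous and injective, (4) follows.
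\end{proof}

By the last sentence of Proposition~\ref{prop:quotient}, the quotient just constructed remains a Rosenlicht quotient when $\Omega$ is replaced by a smaller invariant dense Zariski-open subset of $X$.

\subsection{From invariants to covariants}

Choose an embedding $H\subset\mathrm{GL}_k(\C)$, and let $H$ act by left multiplication on the space $W$ of $k\times k$ matrices.

\begin{prop}\label{prop:converse}
If $X\times W$ has a Rosenlicht quotient, then the covariants of $X$ separate generic points.
\end{prop}

\begin{proof}
Let $f\in\MM(X\times W)^H$. Near $U\times\{0\}$, where $U$ is a small ball in $X^*$, write $f=a/b$ with $a,b$ holomorphic, and expand $a$ and $b$ into homogeneous polynomials in $w\in W$. Formal division gives
\begin{equation}\label{eq:Laurent}
f(x,tw)=\sum_{l\ge l_0}f_l(x,w)\,t^l ,
\end{equation}
where each $f_l$ is rational in $w$ with coefficients in $\MM(U)$. The series converges for small $t\ne0$ whenever the lowest term of $b$ is non-zero at $(x,w)$. The $f_l$ do not depend on the choice of $a$ and $b$, and they are $H$-invariant.

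Write $f_l=A_l/B_l$ with coprime polynomials over the field $\MM(U)$, where $B_l$ is monic for a fixed monomial order. This expression is unique, and coprimality is preserved under field extension. So the coefficients glue to meromorphic functions on $X^*$. Without the normalisation, the pair $(A_l,B_l)$ is unique up to a meromorphic factor on each component. Since $f_l$ is invariant, it follows that
\[
x\mapsto[A_l(x,\cdot):B_l(x,\cdot)]\in\PP\bigl(\C[W]_{\le e}\oplus\C[W]_{\le e}\bigr),\qquad e\gg0,
\]
is a covariant.

Apply this to the finitely many invariants $f$ that separate the orbits in $\Omega\subset X\times W$. For $x\in X_\reg$ outside a meagre set, $\{x\}\times W$ meets $\Omega$, all coefficients of all $A_l,B_l$ are holomorphic at $x$, and \eqref{eq:Laurent} holds for generic $w$. Suppose that two such points $x,y$ have the same image under all these covariants. For $w$ outside a meagre set and small $t\ne0$, the points $(x,tw)$ and $(y,tw)$ then lie in $\Omega$, and each $f$ takes the same value at both. So $(y,tw)=(hx,thw)$ for some $h\in H$. Taking $w$ invertible, we get $h=e$ and $x=y$.
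\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion} and of parts (1)--(6) of the Main Theorem}\label{subs:completion}

If (a) holds for $X$, it holds for $X\times W$, since $W\subset\PP(W\oplus\C)$. Hence (a) and (b) are equivalent, by Propositions~\ref{prop:Rosenlicht} and~\ref{prop:converse}. Condition (a) implies (c) by Lemmas~\ref{lem:sep}(2) and~\ref{lem:flux}(2). For reductive groups, (c) implies (a) by Proposition~\ref{prop:covariants} and Lemma~\ref{lem:components}. This proves Theorem~\ref{thm:criterion}.

In the situation of the Main Theorem, each component of $X^*$ has a meromorphic map $f$ of maximal rank to a projective space, by Lemma~\ref{lem:sep}(2). In cases (i) and (ii) there is no flux, by Lemma~\ref{lem:flux}(1). In case (iii) we take $f=[1:f_1:\dots:f_n]$ with holomorphic $f_j$, so that $L_f$ is trivial. Thus (c), and hence (a), holds for $G$. Every $G$-covariant is an $H$-covariant, so Proposition~\ref{prop:Rosenlicht} gives (1)--(6). \qed

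\section{Completing the quotient of a Stein space}

Now let $X$ be an $H$-irreducible Stein $G$-space of dimension $n$, and let $\pi\colon X\to Y=X\hq G$ be its analytic Hilbert quotient. We use the following facts from \cite{Sn,He}; see also \cite[Section~2.3]{GM}. The space $Y$ is Stein. Invariant analytic subsets of $X$ have analytic images, which are their Hilbert quotients, and taking images commutes with intersections of such sets. Good quotients of algebraic varieties are analytic Hilbert quotients \cite{Lu}. By the slice theorem, $Y$ is covered by Stein open sets $U$ such that $\pi^{-1}(U)$ has a closed equivariant embedding over $U$ into $U\times V$, for a $G$-module $V$ depending on $U$.

\subsection{A compactification over the Hilbert quotient}

The following construction is a version of non-abelian cutting, compare \cite{MT}.

\begin{lemma}\label{lem:compact}
The space $X$ is an invariant dense Zariski-open subset of a holomorphic $G$-space $\ol X$ over $Y$ with the following properties.
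\begin{enumerate}
\item Locally over $Y$, the space $\ol X$ has a closed equivariant embedding into $U\times\PP(W)$, for a $G$-module $W$. In particular, $\ol X\to Y$ is proper.
\item Every $G$-invariant analytic subset of $X$ has analytic closure in $\ol X$.
\item The $G$-covariants of $\ol X$ separate the points of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Realise $G$ as a closed subgroup of $\mathrm{SL}_k(\C)$. Let $C\subset\C^{k\times k}\times\C$ be the closure of the set $\{(tg,t)\mid g\in G,\ t\in\C^*\}$. Put $\wh X=(X\times C)\hq G$, for the action $g(x,m,t)=(gx,mg^{-1},t)$. Left multiplication on $m$ and scaling of $(m,t)$ induce an action of $G\times\C^*$ on $\wh X$ over $Y$. Let $\wh X_0$ be the image of $X\times\{0\}$, and set
\[
\ol X=(\wh X\setminus\wh X_0)/\C^* ,
\]
with the quotient topology and the sheaf of invariant functions. The map $(x,tg,t)\mapsto(gx,t)$ identifies the dense subset $\{t\ne0\}$ of $\wh X$ with $X\times\C^*$. So $X=\{t\ne0\}\subset\ol X$.

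For a $G$-module $V$, the same construction gives $\ol V=\Proj R$, where $R=\C[V\times C]^G$ is graded by the degree on $C$ and $R_0=\C[V]^G$. A Veronese subring of $R$ is generated over $R_0$ by a finite-dimensional $G$-module $W^*$ of elements of a single degree. This gives a closed embedding $\ol V\subset(V\hq G)\times\PP(W)$. If $\pi^{-1}(U)$ is closed in $U\times V$, the facts recalled above show that $\ol X|_U$ is a closed analytic subspace of $U\times\ol V$. On it, the coordinate in $V\hq G$ is a holomorphic function of the coordinate in $U$, and can be dropped. Hence $\ol X$ is a complex space and (1) holds. For (2), apply the construction to the subset.

Let $\psi\colon X\to V$ be holomorphic and equivariant. For large $l$, the map $(x,tg,t)\mapsto(t^lg\psi(x),t^l)$ extends holomorphically to $X\times C$. It is invariant and homogeneous of degree $l$, so $\psi$ extends to a covariant $\ol X\mero\PP(V\oplus\C)$. Such maps $\psi$ separate the points of $X$, because the $G$-finite functions are dense in $\OO(X)$. This proves (3).
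\end{proof}

\subsection{Parametrising orbit closures}

Let $D$ be the reduction of the relative Douady space of $\ol X$ over $Y$ \cite{Po}. It parametrises compact subspaces of the fibres and carries a flat universal family. In the situation of Lemma~\ref{lem:compact}(1), $D|_U$ is a closed subspace of $U\times\Hilb(\PP(W))$. Let $r$ be the generic dimension of the $H$-orbits, and put $d=n-r$.

\begin{lemma}\label{lem:Douady}
There is a meromorphic map $c\colon\ol X\mero D$ which is given by $c(x)=[\ol{Hx}]$ on an $H$-invariant dense open set $X'$. Let $\ol\Gamma$ be its graph. The image $\ol Z$ of $\ol\Gamma$ in $D$ is an irreducible analytic set of dimension $d$, proper over $Y$. The projection $\ol\Gamma\to\ol Z$ is proper and open, with fibres of pure dimension $r$.
\end{lemma}

\begin{proof}
Consider an $H$-irreducible component of $\ol X|_U\subset U\times\PP(W)$, and let $P$ be the Zariski closure of its image in $\PP(W)$. Take $\rho\colon P_0\to B$ as in Lemma~\ref{lem:alg}. After shrinking $B$, the closure of the graph of $\rho$ in $P\times B$ is flat over $B$, and its fibres are the reduced orbit closures. So $v\mapsto[\ol{Hv}]$ is a rational map from $P$ to a projective component of the Hilbert scheme. Pulling back these maps defines $c$ over $U$. The local definitions agree on dense open subsets of the overlaps, so they glue.

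As $\ol\Gamma$ is proper over $Y$, the set $\ol Z$ is analytic and proper over $Y$. It is irreducible because $c$ is $H$-invariant. The support $\mathcal U\subset\ol X\times\ol Z$ of the universal family contains $\ol\Gamma$, and the two sets agree over the dense subset $c(X')$ of $\ol Z$. Flat maps are open, so the part of $\mathcal U$ over $c(X')$ is dense in $\mathcal U$. Hence $\mathcal U=\ol\Gamma$, and $\ol\Gamma\to\ol Z$ is open. The fibres of an open map between pure-dimensional spaces have pure dimension equal to the difference of the dimensions. Over $c(X')$ this dimension is $r$.
\end{proof}

We also write $c$ for the projection $\ol\Gamma\to\ol Z$. Let $\Gamma$ be the part of $\ol\Gamma$ over $X$, and let $Z$ be the open set $c(\Gamma)$. Then $\Gamma$ is the graph of a meromorphic map $X\mero Z$, and $\Gamma\to Z$ is open and surjective.

\subsection{End of the proof of the Main Theorem}

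\begin{prop}\label{prop:Stein}
There is a Rosenlicht quotient $p\colon\Omega\to Q$ of $X$ such that $Q$ is a Stein dense Zariski-open subset of $Z$ and $p=c|_\Omega$. The set $\Omega$ can be chosen to avoid any given $G$-invariant nowhere dense analytic subset of $X$. Moreover, $c^*\colon\MM(Z)\to\MM(X)^H$ is an isomorphism.
\end{prop}

\begin{proof}
\emph{Step 1: embedding $Q$ into $\ol Z$.}
By Lemma~\ref{lem:compact}(3) and Proposition~\ref{prop:Rosenlicht}, the $H$-space $\ol X$ has a Rosenlicht quotient $p\colon\Omega\to Q$. We shrink $\Omega$, keeping it invariant and Zariski-open in $\ol X$. By Lemma~\ref{lem:compact}(2) we may assume that it lies in $X$ and avoids the given subset. We may also assume that $c$ is a holomorphic submersion from $\Omega$ to $\ol Z_\reg$. The induced map $Q\to\ol Z$ is then locally biholomorphic. It is injective on the dense open set $p(\Omega\cap X')$, since an orbit of an algebraic action is determined by its closure. Hence it is an open embedding.

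Regard $\Omega$ as a subset of $\ol\Gamma$. Its complement $A$ is analytic of dimension less than $n$. As $c$ is proper, $Z_1=\{z\mid\dim(A\cap c^{-1}(z))\ge r\}$ is analytic of dimension less than $d$. Every fibre over $\ol Z\setminus Z_1$ meets $\Omega$. After removing $c^{-1}(Z_1)$ from $\Omega$, we therefore have $Q=\ol Z\setminus Z_1$. Note that $Q\subset Z$.

\smallskip
\emph{Step 2: descent.}
Let $f\in\MM(X)^H=\MM(\Gamma)^H$. By (5) it induces $\bar f\in\MM(Q)$. We show that $\bar f$ extends meromorphically near any $z\in Z$. Choose $\gamma\in\Gamma$ over $z$, and $r$ holomorphic functions $\zeta=(\zeta_1,\dots,\zeta_r)$ near $\gamma$ such that $\gamma$ is isolated in its fibre under $(c,\zeta)$. Then
\[
(c,\zeta)\colon N\to U\times\Delta
\]
is finite, for suitable neighbourhoods $N$ of $\gamma$ and $U$ of $z$ and a polydisc $\Delta\subset\C^r$. Both sides have pure dimension $n$. So each irreducible component $N_1$ of $N$ maps onto $U_1\times\Delta$, for an irreducible component $U_1$ of $U$. Since $c$ is open, every component $U_1$ through $z$ occurs in this way.

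The trace of $f|_{N_1}$, divided by the degree, is a meromorphic function on $U_1\times\Delta$. On $(U_1\cap Q)\times\Delta$ it equals the pull-back of $\bar f$. Its restriction to a generic slice $U_1\times\{\delta\}$ therefore extends $\bar f$ to $U_1$. Hence $\bar f\in\MM(Z)$, and $c^*$ is an isomorphism. The same argument, applied to $\ol\Gamma$, shows that elements of $\MM(\ol X)^H$ descend to $\MM(\ol Z)$.

\smallskip
\emph{Step 3: making $Q$ Stein.}
By the last remark, the injective map $q$ from (4) extends to a meromorphic map $\ol Z\mero\PP_{2d+1}$. Its graph $Z^\sharp$ contains $Q$ as a dense Zariski-open subset. The natural map $\beta\colon Z^\sharp\to Y\times\PP_{2d+1}$ is proper, and it maps $Q$ injectively into the affine part $\{w_0\ne0\}$. The analytic set $A'=\beta(Z^\sharp\setminus Q)$ has dimension less than $d$, so it does not contain $\beta(Q)$.

The cone over $A'$ is analytic in the Stein space $Y\times\C^{2d+2}$. So some holomorphic function vanishes on it, but not on the whole cone over $\beta(Q)$. One of its homogeneous components $s$ has the same property. The set $\{w_0s\ne0\}\subset Y\times\PP_{2d+1}$ is Stein. Its preimage $Q'$ under $\beta$ is a non-empty subset of $Q$, and it is Zariski-open in $Z^\sharp$ and hence in $\ol Z$. Since $\beta$ maps $Q'$ properly and injectively to a Stein space, $Q'$ is Stein. It remains to replace $Q$ by $Q'$ and $\Omega$ by $p^{-1}(Q')$.
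\end{proof}

This proves (7) and (8), and with them the Main Theorem.

\end{document}
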